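\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Maximal Orders in Groups and their Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field and $S$ a submonoid of a polycyclic-by-finite group. We prove that $K[S]$ is a prime Noetherian maximal order if and only if $S$ satisfies the ascending chain condition on one-sided ideals and is a maximal order in a dihedral-free group without non-trivial finite normal subgroups. Earlier results, first for monoids of IG-type and then in general, involve an invariance condition on the minimal primes of $S$. We show that every maximal order with the chain condition satisfies it. This answers two questions of Goffa, Jespers and Okni\'nski.

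We also characterize, with no finiteness assumption, the cancellative monoids $S$ for which $K[S]$ is a prime maximal order satisfying a polynomial identity. Finally, the Noetherian maximal orders in a polycyclic-by-finite group are described by integer valued cocycles. For finitely generated monoids of IG-type this gives a numerical criterion.
\end{abstract}

\section{Introduction}

In \cite{GJ} Goffa and Jespers introduced the monoids of IG-type, which generalize the monoids of I-type of Gateva-Ivanova and Van den Bergh \cite{GV}. Their main theorem determines when the algebra of such a monoid is a maximal order, under three hypotheses: the underlying abelian monoid is finitely generated, it is a maximal order, and the group of quotients is torsion-free. In this paper we remove all three hypotheses, and also the restriction to monoids of IG-type.

We first fix some terminology. Throughout, $K$ is a field. A submonoid $S$ of a group $H$ is an \emph{order} in $H$ if $H=SS^{-1}=S^{-1}S$. It is a \emph{maximal order} if $S$ is the only submonoid $S'\supseteq S$ of $H$ with $aS'b\subseteq S$ for some $a,b\in S$ (equivalently, for some $a,b\in H$). Maximal orders among prime Goldie rings are defined analogously. Such a ring $R$ is a maximal order precisely when $(I:_lI)=(I:_rI)=R$ for all non-zero ideals $I$ \cite[5.1.4]{MR}. Here $(I:_lI)$ and $(I:_rI)$ consist of the elements $q$ of the classical ring of quotients with $qI\subseteq I$ and $Iq\subseteq I$, respectively.

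We write $\gr(X)$ for the subgroup generated by $X$. The elements of $H$ with finitely many conjugates form the subgroup $\Delta(H)$, and its periodic elements form the subgroup $\Delta^+(H)$. So $\Delta^+(H)=\{1\}$ means that $H$ has no non-trivial finite normal subgroup. The group $H$ is \emph{dihedral-free} if no infinite dihedral subgroup of $H$ has a normalizer of finite index.

Let a finite group $G$ act on a cancellative abelian monoid $A$. A monoid of \emph{IG-type} is a submonoid of $A\rtimes G$ of the form $S=\{(a,\phi(a))\mid a\in A\}$, for some map $\phi:A\to G$. One may assume that $G=\phi(A)$. The following is \cite[Theorem 4.4]{GJ}.

\begin{theorem}\label{source}
Let $S\subseteq A\rtimes G$ be of IG-type, with $A$ a finitely generated maximal order and $SS^{-1}$ torsion-free. Then $K[S]$ is a maximal order if and only if each minimal prime of $S$ projects onto the intersection of a full $G$-orbit of minimal primes of $A$.
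\end{theorem}

Its proof rests on a theorem of Jespers and Okni\'nski \cite{JO1} on submonoids of finitely generated torsion-free abelian-by-finite groups. That theorem requires $S$ to be a maximal order and, in addition, each localization of $S$ at a minimal prime to have only one minimal prime. To describe the later developments we need the following known facts, which are also used in our proofs.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm (\cite{JO2,JObook})} Let $S$ be a submonoid of a polycyclic-by-finite group. Then $K[S]$ is Noetherian if and only if $S$ satisfies the ascending chain condition on one-sided ideals. In this case $S$ is an order in $H=SS^{-1}$, and $H$ has normal subgroups $F\subseteq N$ such that $F\subseteq S$, $N/F$ is abelian, $H/N$ is finite and $S\cap N$ is finitely generated.
\item {\rm (\cite[Theorem 7.19]{O}, \cite{P})} If $S$ is an order in a group $H$, then $K[S]$ is prime if and only if $\Delta^+(H)=\{1\}$.
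\item {\rm (Brown \cite{B})} If $H$ is polycyclic-by-finite, then $K[H]$ is a prime maximal order if and only if $\Delta^+(H)=\{1\}$ and $H$ is dihedral-free.
\end{enumerate}
\end{theorem}

Goffa, Jespers and Okni\'nski extended Theorem~\ref{source} to submonoids of finitely generated abelian-by-finite groups in \cite{GJO1}. They then proved the following result \cite[Theorem 2.2]{GJO2}, the most general one known to us.

\begin{theorem}\label{best}
Let $S$ be a submonoid of a polycyclic-by-finite group with $K[S]$ Noetherian, and let $H$ and $N$ be as in Theorem~\ref{known}(1). Assume that
\begin{equation}\label{inv}
P\cap N\ \text{ is $H$-invariant for every minimal prime $P$ of $S$.}
\end{equation}
Then $K[S]$ is a prime maximal order if and only if $S$ is a maximal order, $\Delta^+(H)=\{1\}$ and $H$ is dihedral-free.
\end{theorem}

If $H$ is abelian-by-finite, then (\ref{inv}) is necessary for $K[S]$ to be a prime maximal order \cite{GJO1}. Two questions are left open at the end of \cite{GJO2}: is (\ref{inv}) necessary in general, and is it redundant? We answer both positively, and we go beyond the Noetherian case. Our results are the following.
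\begin{itemize}
\item Theorem~\ref{best} holds without the assumption (\ref{inv}) (Theorem~\ref{mainN}).
\item For an arbitrary cancellative monoid $S$, the algebra $K[S]$ is a prime PI maximal order if and only if $S$ is a maximal order in a dihedral-free abelian-by-finite group $H$ with $\Delta^+(H)=\{1\}$ (Theorem~\ref{mainPI}). Neither a chain condition nor finite generation of $H$ is assumed. For abelian $S$ this is the classical description of completely integrally closed monoid algebras \cite[Section 12]{Gi}.
\item The maximal orders with the ascending chain condition in a polycyclic-by-finite group are classified, and all of them satisfy (\ref{inv}) (Theorem~\ref{class}).
\item For monoids of IG-type we obtain a criterion that needs none of the hypotheses of Theorem~\ref{source} (Theorem~\ref{IG}).
\end{itemize}

The earlier proofs localize at minimal primes. We use instead a Gauss lemma for supports (Proposition~\ref{gauss}). It combines two familiar ideas. One is the comparison of extreme terms, used in \cite[Proposition 2.1]{GJO2} for a torsion-free abelian quotient. The other is the avoidance of finitely many cosets of centralizers, as in the $\Delta$-methods for group rings \cite{P}. The main new point is Lemma~\ref{generic}, which says that removing such cosets does not change a divisor.

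\section{Maximal Orders in Abelian-by-finite Groups}

In this section $H$ is a group with a torsion-free abelian normal subgroup $L$ of finite index $m$, and $S$ is a maximal order in $H$. No finite generation is assumed. Put $B=S\cap L$, and write $g(l)=glg^{-1}$ for $g\in H$ and $l\in L$. We note that
\begin{equation}\label{unip}
\text{if $g$ fixes $g(l)l^{-1}$, then $g(l)=l$.}
\end{equation}
Indeed, in this case $l=g^m(l)=l\,(g(l)l^{-1})^m$.

The first lemma is known (see \cite[Lemma 2.2]{GJO1}). We include the short proof.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For every $g\in H$ there is $b\in B$ with $bg\in S$. Hence $L=BB^{-1}$, and $S$ contains a transversal $t_1=1,t_2,\ldots,t_m$ for $L$ in $H$.
\item $B$ is $H$-invariant and it is a maximal order in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g=s^{-1}t$ with $s,t\in S$, take $b=s^m$.

(2) Let $B'$ be an $H$-invariant submonoid of $L$ with $cB'\subseteq B$ for some $c\in L$. Then $B'S$ is a monoid and $cB'S\subseteq S$, so $B'\subseteq B$. For $b\in B$ we have $t_i(b)t_i^m=t_ibt_i^{m-1}\in B$. So we may take $B'=\prod_it_i(B)$ and $c=\prod_it_i^m$, which shows that $B$ is invariant. If $B_1$ is a submonoid of $L$ with $c_1B_1\subseteq B$, then $B'=\prod_it_i(B_1)$ and $c=\prod_it_i(c_1)$ give $B_1\subseteq B$.
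\end{proof}

We recall the divisor theory of the abelian maximal order $B$ (see \cite{Gi,HK}). A subset $X$ of $L$ is \emph{bounded} if both $X$ and $(B:X)=\{l\in L\mid lX\subseteq B\}$ are non-empty. Its divisor is $\dv X=(B:(B:X))$. The divisors form a lattice ordered abelian group $D(B)$, which we write additively and order by reverse inclusion. The map $\dv:L\to D(B)$ is a homomorphism, $B=\{l\mid \dv l\geq0\}$, and
$$\dv X=\inf_{x\in X}\dv x,\qquad \dv XY=\dv X+\dv Y,\qquad \dv(B:X)=-\dv X.$$
For each $d\in D(B)$ there is $c\in B$ with $\dv c+d\geq0$. As in every lattice ordered group, $kd\geq0$ with $k\geq1$ implies $d\geq0$. The group $H$ acts on $D(B)$ by order preserving automorphisms. Finally, if $\dv X=0$ and $k\geq1$, then
\begin{equation}\label{mult}
d\leq k\dv x\ \text{ for all }x\in X\quad\text{implies}\quad d\leq0.
\end{equation}
Indeed, for $x_1,\ldots,x_k\in X$ we get $kd\leq k\dv(x_1\cdots x_k)$, hence $d\leq\dv(x_1\cdots x_k)$. So $d\leq\dv(X\cdots X)=0$.

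\begin{lemma}\label{generic}
Suppose that each of $g_1,\ldots,g_r\in H$ acts non-trivially on $L$. Let $Z_i$ be a coset in $L$ of the centralizer $C_L(g_i)$, and put $Z=Z_1\cup\cdots\cup Z_r$. Then $B\setminus Z$ is non-empty and $\dv(B\setminus Z)=0$.
\end{lemma}
\begin{proof}
Let $g$ act non-trivially on $L$ and put $X=B\setminus C_L(g)$. This set is non-empty because $B$ generates $L$. We first show that $\dv X=0$. Since $\dv X\geq0$ and $\dv(X(B:X))=0$, it is enough by (\ref{mult}) to prove that
$$\dv X\leq m\dv(xy)\qquad\text{for all }x\in X,\ y\in(B:X).$$
This is clear if $xy\in X$. Otherwise $g$ fixes $xy$, and hence it does not fix $y$. By (\ref{unip}) it does not fix $w=g(y)y^{-1}$ either. As $X$ and $B$ are $g$-invariant, $g(y)\in(B:X)$. So $xg(y)=xyw$ belongs to $B$ and is not fixed by $g$, that is, $xg(y)\in X$. The required inequality now follows from
$$(xy)^m=\prod_{i=0}^{m-1}g^i(xy)=\prod_{i=0}^{m-1}g^i(xg(y))\in XB.$$

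We may assume that $r\geq1$. Put $X_i=B\setminus C_L(g_i)$ and choose any $x_i\in X_i$. Consider the products $x_1^{k_1}\cdots x_r^{k_r}$ with $0\leq k_i\leq r$. The group $L/C_L(g_i)$ is torsion-free, since $l\mapsto g_i(l)l^{-1}$ embeds it in $L$. So, once the other exponents are fixed, at most one value of $k_i$ gives an element of $Z_i$. Hence at most $r(r+1)^{r-1}$ of the $(r+1)^r$ choices of exponents give an element of $Z$. It follows that $B\setminus Z\neq\emptyset$ and $\dv(B\setminus Z)\leq r\dv(x_1\cdots x_r)$. Since $\dv(X_1\cdots X_r)=0$, the result follows from (\ref{mult}).
\end{proof}

Let $J$ be a non-empty ideal of $S$, possibly $S$ itself. For $g\in H$ put $J_g=\{l\in L\mid lg\in J\}$. This set is non-empty, by Lemma~\ref{basic}(1) applied to $gj^{-1}$ with $j\in J$. It is bounded, because $J_g\,gt\subseteq B$ if $t\in S$ and $gt\in L$. We define
$$d_J(g)=\dv J_g,\qquad J^+=\{g\in H\mid d_J(g)\leq0\}.$$
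Clearly $J\subseteq J^+$ and $d_J(lg)=d_J(g)-\dv l$ for $l\in L$.

\begin{lemma}\label{plus}
\begin{enumerate}
\item There is $c\in B$ with $cJ^+\subseteq S$.
\item If $g\in H$ and $gJ\subseteq J^+$, then $g\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $c\in B$ with $\dv c+d_J(t_i)\geq0$ for all $i$. If $l\in L$ and $lt_i\in J^+$, then $\dv l\geq d_J(t_i)$. Hence $cl\in B$ and $clt_i\in S$.

(2) The set
$$S'=\{g\in H\mid d_J(gh)\leq g(d_J(h))\text{ for all }h\in H\}$$
is a monoid. Suppose $gJ\subseteq J^+$. For $h\in H$ and $l\in J_h$ we have $g(l)gh=glh\in J^+$, so $d_J(gh)\leq g(\dv l)$. Taking the infimum over $l$ gives $g\in S'$. In particular $S\subseteq S'$. For $j\in J$ the definition of $S'$ yields $S'j\subseteq J^+$, so $cS'j\subseteq S$. As $S$ is a maximal order, $S'=S$.
\end{proof}

Now let $R$ be a prime ring and let $R*H=\bigoplus_{g\in H}R\overline g$ be a crossed product. For a submonoid $M$ of $H$ we write $R*M=\bigoplus_{g\in M}R\overline g$. The next lemma is the usual argument with Newton polytopes.

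\begin{lemma}\label{newton}
Let $\alpha,\beta\in R*L$ both have $1$ in their support, and let $Y=\bigcup_{r\in R}\supp(\alpha r\beta)$. Then $Y$ is finite and non-empty, and $\dv Y\leq0$.
\end{lemma}
\begin{proof}
Clearly $Y\subseteq\supp(\alpha)\supp(\beta)$. Let $\Pi$ and $\Pi'$ be the convex hulls of the two supports in the vector space $\Q\otimes L$. A vertex of $\Pi+\Pi'$ is in only one way the sum of a point $x$ of $\Pi$ and a point $x'$ of $\Pi'$, and these points are vertices. So the component of $\alpha r\beta$ at this vertex is $a\overline x\,r\,a'\overline{x'}$, for fixed non-zero $a,a'\in R$. As $R$ is prime, it is non-zero for some $r$. Thus $Y$ contains all the vertices $y_1,\ldots,y_n$ of $\Pi+\Pi'$. The origin lies in $\Pi+\Pi'$, so $y_1^{k_1}\cdots y_n^{k_n}=1$ for some integers $k_i\geq0$, not all zero. Hence $(k_1+\cdots+k_n)\dv Y\leq0$, and so $\dv Y\leq 0$.
\end{proof}

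\begin{proposition}\label{gauss}
Assume that $C_H(L)=L$. Let $\alpha,\beta\in R*H$ and let $J$ be a non-empty ideal of $S$ that contains the support of every element of $\alpha(R*B)\beta$. Then $\supp(\alpha)\supp(\beta)\subseteq J^+$.
\end{proposition}
\begin{proof}
Let $g\in\supp(\alpha)$ and $h\in\supp(\beta)$. Let $\alpha_0$ be the part of $\alpha$ supported on $Lg$, and $\beta_0$ the part of $\beta$ supported on $Lh$. Let $Z$ be the set of all $l\in L$ that satisfy an equation
$$g_0lh_0=g_1lh_1,\qquad g_0\in\supp(\alpha_0),\quad g_1\in\supp(\alpha-\alpha_0),\quad h_0,h_1\in\supp(\beta).$$
Such an equation says that $l^{-1}(g_1^{-1}g_0)l=h_1h_0^{-1}$. Its set of solutions is therefore empty or a coset of $C_L(g_1^{-1}g_0)$. As $g_1^{-1}g_0\notin L=C_H(L)$, Lemma~\ref{generic} gives $\dv(B\setminus Z)=0$.

Let $b\in B\setminus Z$ and $r\in R$. The support of $\alpha_0r\overline b\beta_0$ does not meet that of $(\alpha-\alpha_0)r\overline b\beta$, by the definition of $Z$. It does not meet that of $\alpha_0r\overline b(\beta-\beta_0)$, which lies outside $Lgh$. Hence
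$$\supp(\alpha_0r\overline b\beta_0)\subseteq\supp(\alpha r\overline b\beta)\subseteq J.$$
Write $\alpha_0=\alpha_1\overline g$ and $\overline g\,\overline b\beta_0=\beta_1\overline{gbh}$. Then $\alpha_1,\beta_1\in R*L$ have $1$ in their support, and $\alpha_0R\overline b\beta_0=\alpha_1R\beta_1\overline{gbh}$. So the set $Y$ of Lemma~\ref{newton}, formed for $\alpha_1$ and $\beta_1$, is contained in $J_{gbh}$. Thus $d_J(gbh)\leq0$. Since $gbh=g(b)gh$, this means that $d_J(gh)\leq g(\dv b)$. Taking the infimum over $b\in B\setminus Z$, we get $d_J(gh)\leq0$.
\end{proof}

\begin{theorem}\label{crossed}
Let $S$ be a maximal order in an abelian-by-finite group $H$ with $\Delta^+(H)=\{1\}$. Let $R*H$ be a crossed product over a prime ring $R$, and let $I$ be a non-zero ideal of $R*S$. If $\alpha\in R*H$ satisfies $\alpha I\subseteq I$ or $I\alpha\subseteq I$, then $\alpha\in R*S$.
\end{theorem}
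\begin{proof}
The subgroup $L=\Delta(H)$ has finite index, and it is torsion-free abelian because $\Delta^+(H)=\{1\}$ (see \cite[Chapter 4]{P}). An element that centralizes $L$ has finitely many conjugates, so $C_H(L)=L$. Suppose that $\alpha I\subseteq I$. The union $J$ of the supports of the elements of $I$ is an ideal of $S$. For $\beta\in I$ we have $\alpha(R*B)\beta\subseteq I$. So Proposition~\ref{gauss} gives $\supp(\alpha)J\subseteq J^+$, and Lemma~\ref{plus}(2) gives $\supp(\alpha)\subseteq S$. For the other case, pass to opposite rings.
\end{proof}

\section{Dihedral-free Groups}

We need Brown's criterion for abelian-by-finite groups that are not finitely generated. One cannot simply pass to finitely generated subgroups. For example, $\Q\rtimes\Z_2$, with the action by inversion, is dihedral-free, while all its finitely generated non-abelian subgroups are infinite dihedral. We therefore give a direct proof.

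In this section $H$ is abelian-by-finite, $\Delta^+(H)=\{1\}$ and $L=\Delta(H)$. As above, $L$ is torsion-free abelian of finite index $m$, and $C_H(L)=L$. The algebra $K[L]$ is a completely integrally closed GCD-domain \cite[Sections 12 and 14]{Gi}. We denote its field of fractions by $K(L)$. Each non-zero element of $K[L]$ divides the product of its conjugates, which is central in $K[H]$. So the classical ring of quotients of the prime ring $K[H]$ is the central localization $\bigoplus_iK(L)t_i$, where $t_1=1,\ldots,t_m$ is any transversal for $L$. As this ring is simple, each non-zero ideal of $K[H]$ contains a non-zero element of $K[L]$ that is central in $K[H]$.

For $t\in H$ consider the subgroup $L_t=\{t(l)l^{-1}\mid l\in L\}$. We call $t$ a \emph{reflection} if $L_t$ is infinite cyclic. In this case we put $C_t=\{l\in L\mid t(l)=l^{-1}\}$.

\begin{lemma}\label{refl}
\begin{enumerate}
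\item Let $t$ be a reflection. Then $t^2\in L$, the group $C_t=\gr(u)$ is infinite cyclic, $u^2\in L_t\subseteq C_t$, and $L/C_t$ is torsion-free.
\item If $t$ is a reflection and $L_g\subseteq C_t$, then $g\in L\cup Lt$.
\item $H$ is dihedral-free if and only if no reflection has order $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $L_t$ is $t$-invariant, and by (\ref{unip}) $t$ does not fix its generator. So $L_t\subseteq C_t$. Thus $t(t(l)l^{-1})=l\,t(l)^{-1}$, that is, $t^2(l)=l$ for all $l\in L$. Hence $t^2\in L$. Squaring embeds $C_t$ in $L_t$, and $l\mapsto l\,t(l)$ embeds $L/C_t$ in $L$.

(2) The element $g$ maps $C_t$ into itself and acts with finite order. So it normalizes $C_t$, and it acts trivially on $L/C_t$. Replacing $g$ by $gt$ if necessary, we may assume that $g(u)=u$. Then $g\in C_H(L)=L$ by (\ref{unip}).

(3) If $t$ is a reflection of order $2$, then $\gr(u,t)$ is infinite dihedral and it is normalized by $L$. Conversely, let $E$ be an infinite dihedral subgroup that is normalized by a subgroup of finite index $n$ in $L$. Let $t\in E$ have order $2$, so that $t\notin L$. Taking $n$-th powers embeds $L_t$ in the cyclic group $E\cap L$. Hence $t$ is a reflection.
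\end{proof}

\begin{proposition}\label{group}
Let $H$ be an abelian-by-finite group with $\Delta^+(H)=\{1\}$. Then $K[H]$ is a maximal order if and only if $H$ is dihedral-free.
\end{proposition}
\begin{proof}
Suppose first that $t$ is a reflection of order $2$. Let $C_t=\gr(u)$ and $E=\gr(u,t)$, and let $H_0$ be the normalizer of $C_t$. The elements of order $2$ in $Lt$ are those of $C_tt$. So Lemma~\ref{refl}(2), applied to the $H_0$-conjugates of $t$, shows that $H_0$ normalizes $E$. Hence the right ideal
$$M=\sum_{e\in E}(e-1)K[H]=(u-1)K[H]+(t-1)K[H]$$
satisfies $H_0M\subseteq M$. Put $q=(u-1)^{-1}(1+t)$. Then $q(t-1)=0$ and $q(u-1)=1-u^{-1}t$, so $qM\subseteq M$.

Let $\rho=\prod_{t_i\notin H_0}(t_i^{-1}(u)-1)$. If $h\in H\setminus H_0$, then $h\rho\in(u-1)K[H]$. It follows that $h\rho M\subseteq M$ for every $h\in H$. So the ideal $I=\{\beta\in K[H]\mid H\beta\subseteq M\}$ satisfies $0\neq\rho M\subseteq I\subseteq M$, and therefore $\rho qI\subseteq I$. Each factor of $\rho$ has a non-zero image in the domain $K[L/C_t]$. So $u-1$ does not divide $\rho$, and $\rho q\notin K[H]$. Thus $K[H]$ is not a maximal order.

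Conversely, suppose that no reflection has order $2$. Let $T$ be $(I:_lI)$ or $(I:_rI)$ for a non-zero ideal $I$. Then $zT\subseteq K[H]$ for a non-zero central $z\in K[L]$. As $K[L]$ is completely integrally closed, $T\cap K(L)=K[L]$. We prove in three steps that $T=K[H]$. As in Dedekind's lemma on the independence of characters, we use, for $q=\sum_iq_it_i$ and $l\in L$, the operation
\begin{equation}\label{ded}
q\mapsto ql-t_j(l)q=\sum_iq_i\,(t_i(l)-t_j(l))\,t_i .
\end{equation}
It removes the $j$-th term, and it preserves $T$ and every ideal of $K[H]$.

\emph{Step 1. We have $\gamma T\subseteq K[H]$, where $\gamma=\prod(u_j^2-1)$, the product is over the $j$ for which $t_j$ is a reflection, and $C_{t_j}=\gr(u_j)$.}

Let $L'$ be a non-cyclic subgroup of $L$, and let $f\in K(L)$ satisfy $f(w-1)\in K[L]$ for all $w\in L'$. We claim that $f\in K[L]$. The denominator $b$ of $f$, in lowest terms, divides every $w-1$. So a translate of the Newton polytope of $b$ lies in the segment from the origin to $w$ in $\Q\otimes L$. If $\supp(b)$ had two elements, then the non-trivial elements of $L'$ would lie on one line and be bounded away from the origin, so $L'$ would be cyclic. Hence $b$ is a unit, as claimed.

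Let $q\in T$. Applying (\ref{ded}) for $j=2,\ldots,m$, we get $q_1\prod_{j\geq2}(w_j-1)\in K[L]$ for all choices of $w_j\in L_{t_j}$. By the claim, we may delete one at a time the factors for which $t_j$ is not a reflection. In the other factors take $w_j=u_j^2$. So $\gamma q_1\in K[L]$. The same argument for $qt_i^{-1}$ gives $\gamma q_i\in K[L]$.

\emph{Step 2. Let $t$ be a reflection, $C_t=\gr(u)$ and $\pi=u\pm1$. Let $p$ be the product of a maximal set of pairwise non-associated conjugates of $\pi$. Then $pK[H]=K[H]p$ is a prime ideal.}

The ring $K[L]/\pi K[L]$ is a twisted group algebra of the orderable group $L/C_t$, so it is a domain graded by this group. Thus $\pi$ and its conjugates are prime elements of $K[L]$. The ideal $pK[L]$ is $H$-invariant, so $pK[H]=K[H]p$. It is enough to show that an ideal $I'\not\subseteq pK[H]$ contains an element of $K[L]\setminus\pi K[L]$.

Choose the transversal with $t_2=t$. Some element of $I'$ has a coefficient that is not divisible by some conjugate of $\pi$. After conjugating and multiplying by elements of $H$, we obtain $\sum_i\beta_it_i\in I'$ with $\pi\nmid\beta_1$. For $j\geq3$, Lemma~\ref{refl}(2) provides $l\in L$ with $t_j(l)l^{-1}\notin C_t$, and then $\pi\nmid l-t_j(l)$. So (\ref{ded}) produces an element $a+bt\in I'$ with $a,b\in K[L]$ and $\pi\nmid a$. Then
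$$(a+bt)(t(a)-bt)=a\,t(a)-b\,t(b)\,t^2\in I'\cap K[L].$$
Suppose that $\pi$ divides this element. As $t(\pi)$ is associated to $\pi$, the element $t$ acts on $K[L]/\pi K[L]$, and it preserves degrees. Comparing leading terms, we get $t^2\in l^2C_t$ for some $l\in L$. Hence $(l^{-1}t)^2\in C_t$. So $(l^{-1}t)^2$ is both fixed and inverted by $t$, and $l^{-1}t$ is a reflection of order $2$, a contradiction.

\emph{Step 3.} By Step 1 there is a product $a=p_1\cdots p_n$ of elements as in Step 2 with $T\subseteq a^{-1}K[H]=K[H]a^{-1}$. Take $n$ minimal and suppose $n\geq1$. Then $aT$ and $Ta$ are ideals of $K[H]$. By minimality, neither is contained in $p_1K[H]$. But $(aT)(Ta)=aTa\subseteq K[H]a\subseteq p_1K[H]$, contradicting Step 2. So $n=0$ and $T=K[H]$.
\end{proof}

\section{Semigroup Algebras and Maximal Orders}

The following lemma allows us to apply Theorem~\ref{crossed} to polycyclic-by-finite groups.

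\begin{lemma}\label{reduce}
Let $S$ be a maximal order in a polycyclic-by-finite group $H$, and assume that $S$ satisfies the ascending chain condition on one-sided ideals. Then $S$ contains a normal subgroup $F$ of $H$ such that $H/F$ is abelian-by-finite and $\Delta^+(H/F)=\{1\}$. Moreover, $S/F$ is a maximal order in $H/F$.
\end{lemma}
\begin{proof}
By Theorem~\ref{known}(1), $S$ contains a normal subgroup $F_0$ of $H$ with $H/F_0$ abelian-by-finite. Let $F/F_0$ be the largest finite normal subgroup of $H/F_0$. The monoid $FS$ is a finite union of sets $f_iS$. Choose $s\in S$ with $sf_i\in S$ for all $i$. Then $sFS\subseteq S$, and so $F\subseteq S$. The last statement follows by taking inverse images in $H$.
\end{proof}

We are ready for the two main results.

\begin{theorem}\label{mainN}
Let $S$ be a submonoid of a polycyclic-by-finite group and let $K$ be a field. Then $K[S]$ is a prime Noetherian maximal order if and only if
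\begin{enumerate}
\item $S$ satisfies the ascending chain condition on one-sided ideals,
\item $S$ is a maximal order in $H=SS^{-1}$,
\item $\Delta^+(H)=\{1\}$ and $H$ is dihedral-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the three conditions. By Theorem~\ref{known}, $K[S]$ is prime and Noetherian, and its localization $K[H]$ is a maximal order. Let $I$ be a non-zero ideal of $K[S]$ and let $q\in(I:_lI)$. As $K[H]$ is Noetherian, $IK[H]$ is a two-sided ideal \cite[2.1.16]{MR}. So $qIK[H]\subseteq IK[H]$ gives $q\in K[H]$.

Take $F$ as in Lemma~\ref{reduce}. The group $\Delta^+(F)$ is finite and normal in $H$, so it is trivial. Hence $R=K[F]$ is prime. Since $K[H]=R*(H/F)$ and $K[S]=R*(S/F)$, Theorem~\ref{crossed} yields $q\in K[S]$. By symmetry, $(I:_rI)=K[S]$ as well.

The necessity is the easy direction (compare \cite{GJO2}). By Theorem~\ref{known}, condition (1) holds and $\Delta^+(H)=\{1\}$. If $S'\supseteq S$ is a submonoid of $H$ with $aS'b\subseteq S$, then $aK[S']b\subseteq K[S]$, so $S'=S$. Let $I'$ be a non-zero ideal of $K[H]$ and let $qI'\subseteq I'$. The non-zero ideal $I=I'\cap K[S]$ is finitely generated as a right ideal, so $sqI\subseteq I$ for some $s\in S$. Hence $sq\in K[S]$ and $q\in K[H]$. By symmetry $K[H]$ is a maximal order, and thus $H$ is dihedral-free.
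\end{proof}

\begin{theorem}\label{mainPI}
Let $S$ be a cancellative monoid and let $K$ be a field. The following conditions are equivalent.
\begin{enumerate}
\item $K[S]$ is a prime maximal order that satisfies a polynomial identity.
\item $S$ is a maximal order in an abelian-by-finite group $H$ that is dihedral-free and has $\Delta^+(H)=\{1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Posner's theorem, $K[S]$ is an order in a simple Artinian PI-algebra. Each $s\in S$ is regular, so $sK[S]$ is an essential right ideal. Hence $sS\cap tS\neq\emptyset$ for all $s,t\in S$, and similarly on the left. So $S$ is an order in a group $H$, and $K[H]$ is a prime PI-algebra. Therefore $\Delta^+(H)=\{1\}$ and $\Delta(H)$ is abelian of finite index \cite[Chapters 4 and 5]{P}. As in the previous proof, $S$ is a maximal order.

So, in proving either implication, we may assume that $S$ is a maximal order in an abelian-by-finite group $H$ with $\Delta^+(H)=\{1\}$. Then $K[S]$ is a prime PI-algebra. By Proposition~\ref{group}, it remains to show that $K[S]$ is a maximal order if and only if $K[H]$ is one. We use the notation of Section 2, with $L=\Delta(H)$. Each $b\in B$ divides, in $B$, the central element $\prod_it_i(b)$. So, by Lemma~\ref{basic}, $K[H]$ is obtained from $K[S]$ by inverting the central elements of $S$.

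Suppose $K[H]$ is a maximal order and let $I$ be a non-zero ideal of $K[S]$. Then $IK[H]=K[H]I$ is an ideal of $K[H]$. So $(I:_lI)$ and $(I:_rI)$ lie in $K[H]$, and by Theorem~\ref{crossed} they equal $K[S]$.

Suppose $K[S]$ is a maximal order. Without a chain condition this property need not pass to localizations, so we use the Gauss lemma once more. Let $I'$ be a non-zero ideal of $K[H]$, let $qI'\subseteq I'$, and put $I=I'\cap K[S]\neq0$. Choose a non-zero central $z\in K[H]$ with $zq\in K[S]$, and fix $x\in\supp(z)$. For $\beta\in I$ we have $q\beta\in K[H]$ and
$$z\,K[B]\,q\beta=K[B]\,zq\beta\subseteq K[S].$$
Proposition~\ref{gauss}, with $J=S$, gives $x\supp(q\beta)\subseteq S^+$. Take $c\in B$ with $cS^+\subseteq S$ (Lemma~\ref{plus}). Then $cxq\beta\in K[S]\cap I'=I$. As $c$ and $x$ do not depend on $\beta$, we get $cxq\in(I:_lI)=K[S]$. So $q\in K[H]$. The other side is symmetric.
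\end{proof}

\begin{corollary}\label{tf}
Let $S$ be an order in a torsion-free abelian-by-finite group. Then $K[S]$ is a maximal order if and only if $S$ is a maximal order.
\end{corollary}

In particular, the condition on localizations in the theorem of \cite{JO1} follows from its other conditions.

\section{Prime Ideals and Monoids of IG-type}

We now describe the monoids that satisfy conditions (1) and (2) of Theorem~\ref{mainN}. The description is a non-commutative version of the following standard facts (see \cite{C,Gi}). A finitely generated abelian maximal order $C$ has a finite set $\Spec^0(C)$ of minimal primes. Each $Q\in\Spec^0(C)$ defines an epimorphism $v_Q:CC^{-1}\to\Z$, the multiplicity of $Q$ in a principal divisor, and
$$C=\{c\mid v_Q(c)\geq0\text{ for all }Q\},\qquad Q=\{c\in C\mid v_Q(c)>0\}.$$
Some element of $C$ lies in all minimal primes. As these primes are incomparable, for each $Q$ some element of $C\setminus Q$ lies in all the others.

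Let a group $H$ act from the right on a finite set $X$, with stabilizers $H_x$ and kernel $H_X$. A \emph{cocycle} is a map $\delta:X\times H\to\Z$ with
$$\delta(x,gh)=\delta(x,g)+\delta(xg,h).$$
It defines the monoid
$$S(\delta)=\{g\in H\mid\delta(x,g)\geq0\text{ for all }x\in X\}.$$
We call $\delta$ \emph{separating} if $H_X$ contains an element $z$ and elements $l_x$, for $x\in X$, such that
$$\delta(x,z)>0,\qquad\delta(x,l_x)=0,\qquad\delta(y,l_x)>0\quad\text{for all }x\in X,\ y\in X\setminus\{x\}.$$
In this case $z^ng$ and $gz^n$ lie in $S(\delta)$ for large $n$, so $S(\delta)$ is an order in $H$. A subset $S'$ of $H$ satisfies $aS'b\subseteq S(\delta)$ for some $a,b$ if and only if $\delta$ is bounded below on $X\times S'$. The map $\delta(x,\cdot)$ is a homomorphism on $H_x$, with image $e_x\Z$ for some integer $e_x\geq1$.

\begin{lemma}\label{cocycle}
Let $\delta$ be a separating cocycle.
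\begin{enumerate}
\item $S(\delta)$ satisfies the ascending chain condition on one-sided ideals.
\item If $e_x=1$ for all $x$, then $S(\delta)$ is a maximal order.
\item If $S(\delta)$ is a maximal order and $\delta(x,g)=1$ for some $g\in H$, then $e_x=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=S(\delta)$.

(1) We have $t\in sS$ if and only if $\delta(x,t)\geq\delta(x,s)$ for all $x$. Likewise, $t\in Ss$ if and only if $\delta(xt^{-1},t)\geq\delta(xs^{-1},s)$ for all $x$. By Dickson's lemma, all one-sided ideals are finitely generated.

(2) Let $x$ and $y$ lie in the same orbit. We claim that
\begin{equation}\label{connect}
yh=x\ \text{ and }\ \delta(y,h)=0\ \text{ for some }h\in S.
\end{equation}
Choose $h_0\in H$ with $yh_0=x$. As $e_x=1$, right multiplication by an element of $H_x$ arranges that $\delta(y,h_0)=0$. Then $h=l_y^nh_0$, with $n$ large, is as required.

Let $S'\supseteq S$ be a monoid that contains an element $g$ with $\delta(x,g)<0$. Take $h$ as in (\ref{connect}) for $y=xg$. Then $gh\in S'\cap H_x$ and $\delta(x,(gh)^n)=n\delta(x,g)$. So $\delta$ is not bounded below on $X\times S'$.

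(3) Suppose $e=e_x>1$. The class of $\delta(x,h)$ modulo $e$ depends only on $xh$. Let $\mu(xh)\in\{0,\ldots,e-1\}$ represent it, and put $\mu=0$ outside the orbit of $x$. Consider the cocycle
$$\delta'(y,h)=\delta(y,h)+\mu(y)-\mu(yh).$$
It equals $\delta$ outside the orbit of $x$. On this orbit its values are multiples of $e$ that exceed $\delta(y,h)-e$. Hence $S\subseteq S(\delta')$. As $\delta$ is bounded below on $X\times S(\delta')$, we get $S=S(\delta')$. However, for $y=xg$ we have $\delta(y,g^{-1})=-1$ and $\delta'(y,g^{-1})=0$. So $l_y^ng^{-1}\in S(\delta')\setminus S$ for large $n$, a contradiction.
\end{proof}

The normalization by $\mu$ in the next proof is modelled on the familiar way of embedding a tiled order in a maximal order of a matrix algebra.

\begin{theorem}\label{class}
Let $H$ be a polycyclic-by-finite group.
\begin{enumerate}
\item The maximal orders in $H$ that satisfy the ascending chain condition on one-sided ideals are precisely the monoids $S=S(\delta)$, where $\delta$ is a separating cocycle with $e_x=1$ for all $x\in X$.
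\item The minimal primes of such a monoid correspond bijectively to the $H$-orbits $O$ in $X$. They are the sets
$$P_O=\{s\in S\mid\delta(x,s)>0\text{ for all }x\in O\}.$$
\item If $N$ is a normal subgroup of finite index in $H$ with $[N,N]\subseteq S$, then each $P_O\cap N$ is $H$-invariant. In particular, condition (\ref{inv}) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) One inclusion follows from Lemma~\ref{cocycle}. Conversely, let $S$ be a maximal order with the chain condition. Cocycles can be pulled back along $H\to H/F$. So, by Lemma~\ref{reduce}, we may assume that we are in the situation of Section 2, with $L$ finitely generated. For an ideal $Y$ of $B$ we have $YS\cap L=Y$, so $B$ satisfies the ascending chain condition on ideals. Hence it is finitely generated modulo its units, and thus finitely generated. Let $X=\{v_Q\mid Q\in\Spec^0(B)\}$. As $B$ is invariant, $H$ acts on $X$ by $(xg)(l)=x(g(l))$, and $L\subseteq H_X$.

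Fix a point $x$ in an orbit $O$. The transfer $H_x\to L$, followed by $x$, is a homomorphism that restricts to $[H_x:L]\,x$ on $L$. Dividing by a positive integer gives an epimorphism $\chi:H_x\to\Z$. For $y\in O$ choose $r_y\in H$ with $xr_y=y$, and put
$$\delta_0(y,g)=\chi(r_y\,g\,r_{yg}^{-1}).$$
Doing this for every orbit, we obtain a cocycle with $\delta_0(y,H_y)=\Z$ for all $y\in X$. On $L$, the map $\delta_0(y,\cdot)$ is a positive multiple of $y$. So $\delta_0$ is separating, and we can take $z\in B$.

The sets $\{l\in L\mid lt_i\in S\}$ are bounded, so $\delta_0$ is bounded below on $X\times S$. Put $\mu(y)=\min_{s\in S}\delta_0(y,s)$ and
$$\delta(y,g)=\delta_0(y,g)+\mu(yg)-\mu(y).$$
This cocycle agrees with $\delta_0$ whenever $yg=y$. So it is separating, and $e_y=1$ for all $y$. For $s,s'\in S$ we have $\mu(y)\leq\delta_0(y,s)+\delta_0(ys,s')$. Minimizing over $s'$ gives $\delta(y,s)\geq0$. Thus $S\subseteq S(\delta)$. On the other hand, if $l\in L$ and $lt_i\in S(\delta)$, then $\delta_0(y,l)\geq-\delta(y,t_i)$ for all $y$. So $z^nl\in B$ for some $n$ independent of $l$ and $i$. Hence $z^nS(\delta)\subseteq S$, and therefore $S=S(\delta)$.

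(2) Each $P_O$ is a proper ideal that contains $z$. Let $s,t\in S\setminus P_O$, say $\delta(x,s)=\delta(y,t)=0$ with $x,y\in O$. By (\ref{connect}) there is $h\in S$ with $xsh=y$ and $\delta(xs,h)=0$. Then $\delta(x,sht)=0$. So $P_O$ is prime. If $x\in O$ and $O'\neq O$, then $l_x\in P_{O'}\setminus P_O$, so these primes are incomparable. Let $P$ be any prime and let $s\in P$. All values of $\delta$ on $(\prod_OP_O)^n$ are at least $n$. So this ideal lies in $sS\subseteq P$ for large $n$, and $P$ contains some $P_O$.

(3) For $k\in H_X$ and $g\in H$ the cocycle identity gives
\begin{equation}\label{conj}
\delta(x,gkg^{-1})=\delta(xg,k).
\end{equation}
Let $n\in N$ and $x\in X$, and let $l$ be a positive power of $l_x$ that lies in $N$. The commutator $w=nln^{-1}l^{-1}$ belongs to $H_X$. It is a unit of $S$, so $\delta(x,w)=0$. By (\ref{conj}), $\delta(xn,l)=\delta(x,wl)=0$, and this forces $xn=x$. Thus $N\subseteq H_X$. The invariance of $P_O\cap N$ now follows from (\ref{conj}).
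\end{proof}

Part (3), together with Theorem~\ref{best}, gives a second proof of the sufficiency in Theorem~\ref{mainN}. It also shows that (\ref{inv}) is necessary for $K[S]$ to be a prime Noetherian maximal order. This settles both questions of \cite{GJO2}.

We return to a monoid $S\subseteq A\rtimes G$ of IG-type. By \cite[Section 2]{GJ}, the map $\phi$ extends to $AA^{-1}$, and $S$ is an order in the abelian-by-finite group $H=\{(a,\phi(a))\mid a\in AA^{-1}\}$. The elements $a$ with $\phi(a)=1$ form a subgroup of finite index in $AA^{-1}$.

\begin{theorem}\label{IG}
Let $S\subseteq A\rtimes G$ be any monoid of IG-type and let $H=SS^{-1}$.
\begin{enumerate}
\item $K[S]$ is a prime maximal order if and only if $S$ is a maximal order, $\Delta^+(H)=\{1\}$ and $H$ is dihedral-free.
\item If $S$ is a maximal order, then so is $A$.
\item Let $A$ be finitely generated. Then $S$ is a maximal order if and only if $A$ is a maximal order and, for every $Q\in\Spec^0(A)$, there is $a\in AA^{-1}$ with
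$$v_Q(a)=1\quad\text{and}\quad\phi(a)(Q)=Q.$$
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This follows from Theorem~\ref{mainPI}, since $K[S]$ satisfies a polynomial identity.

(2) Let $A_1\supseteq A$ be a submonoid of $AA^{-1}$ with $c_1A_1\subseteq A$. Put $A'=\prod_{g\in G}g(A_1)$ and $c=\prod_{g\in G}g(c_1)$. Then $A'$ is $G$-invariant and $cA'\subseteq A$. So $S'=\{(a,\phi(a))\mid a\in A'\}$ is a monoid with $(c,\phi(c))S'\subseteq S$. Hence $S'=S$ and $A_1=A$.

(3) By (2) we may assume that $A$ is a maximal order. Put $X=\Spec^0(A)$. For $h=(a,\phi(a))\in H$ define $Qh=\phi(a)^{-1}(Q)$ and $\delta(Q,h)=v_Q(a)$. Since
$$v_Q(a\,\phi(a)(b))=v_Q(a)+v_{\phi(a)^{-1}(Q)}(b),$$
this is a cocycle, and $S=S(\delta)$. Every element of $A$ has a positive power on which $\phi$ is trivial. So the facts recalled at the start of this section show that $\delta$ is separating. Each $v_Q$ takes the value $1$. By Lemma~\ref{cocycle}, $S$ is therefore a maximal order if and only if $e_Q=1$ for all $Q$. This is the stated condition.
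\end{proof}

We end with two examples. The case $n=3$, $k=2$, $\sigma=(12)$ of the first one is the last example of \cite{GJ}.

\begin{example}
Let $n\geq2$, $k\geq 1$, and let $\sigma\in\Sym_n$ satisfy $\sigma^k=1$. Let $A$ be the additive monoid of all $n$-tuples $a$ of non-negative integers with $a_1\equiv\cdots\equiv a_n \pmod k$, and put $\phi(a)=\sigma^{a_1}$. The resulting monoid of IG-type is a maximal order if and only if $\sigma=1$.
\end{example}
\begin{proof}
The map $\phi$ is a $\sigma$-invariant homomorphism, so it defines a monoid of IG-type. The monoid $A$ is a finitely generated maximal order. Its minimal primes are the sets $Q_i=\{a\in A\mid a_i>0\}$, and $v_{Q_i}(a)=a_i$. If $a_i=1$, then $\phi(a)=\sigma$. So the condition of Theorem~\ref{IG}(3) holds at $Q_i$ exactly when $\sigma(i)=i$.
\end{proof}

\begin{example}
Let $A=\{(i,j)\in\Z^2\mid j\geq\sqrt2\,|i|\}$, let $\sigma(i,j)=(-i,j)$, and put $\phi(i,j)=\sigma^j$. For the resulting monoid $S$ of IG-type, $K[S]$ is a non-commutative prime maximal order that is not Noetherian.
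\end{example}
\begin{proof}
As $A$ is not finitely generated, $K[S]$ is not Noetherian \cite[Proposition 2.4]{GJ}. The group $H$ is the Klein bottle group, which is torsion-free and non-abelian. By Corollary~\ref{tf} it suffices to show that $S$ is a maximal order.

Let $h=((i,j),\sigma^j)$ act on $X=\{1,-1\}$ by $xh=(-1)^jx$, and put $\delta(x,h)=j+xi\sqrt2$. This is a real valued cocycle and $S=S(\delta)$. Let $S'\supseteq S$ be a monoid that contains an element $g$ with $\delta(x,g)=-\varepsilon<0$. By Kronecker's approximation theorem there is $h=((i,j),\sigma^j)$ such that $j>\varepsilon$, $xgh=x$ and $0<\delta(xg,h)<\varepsilon$. The two values of $\delta$ at $h$ add up to $2j$, so $h\in S$. Thus $gh\in S'$ fixes $x$ and $\delta(x,gh)<0$. Taking powers, we see that $\delta$ is not bounded below on $X\times S'$. So $aS'b\not\subseteq S$ for all $a,b\in S$.
\end{proof}

\end{document}
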